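\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{On the Carneiro--Milinovich inequality for the modulus of the \\ zeta function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}
\keywords{Riemann zeta-function, Riemann hypothesis, explicit formula}

\begin{abstract}
Under the Riemann hypothesis, Carneiro and Milinovich bounded $\log|\zeta(\frac12+it)|$ from above by an explicit Dirichlet polynomial of length $x$ plus $\log 2\cdot\log t/\log x$, up to an error term. We give a short proof of their inequality, in its full range and with a smaller error. The proof uses neither extremal bandlimited functions nor the Guinand--Weil formula, and it involves no contour integration. We read off one identity from the partial fraction expansion of $\zeta'/\zeta$, add its instances at $x$ and at $1$, and discard the non-trivial zeros because $1+\cos\theta\ge0$.
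\end{abstract}

\maketitle

\section{Introduction}

The Riemann hypothesis (RH) severely limits the growth of the Riemann zeta-function $\zeta(s)$ on the critical line. Littlewood \cite{Littlewood} showed in 1924 that it implies
\begin{equation}\label{Lit}
\log\big|\zeta(\tfrac12+it)\big|\le \big(C+o(1)\big)\frac{\log t}{\log\log t}\qquad (t\to\infty)
\end{equation}
for some constant $C$. Modern versions of this bound come from inequalities that compare $\log|\zeta(\frac12+it)|$ with a sum over prime powers of adjustable length. Writing $\Lambda(n)$ for the von Mangoldt function, the model is the inequality of Soundararajan \cite{Sound}: on RH, if $t$ is large, $2\le x\le t^2$, and $\lambda\ge\lambda_0=0.4912\ldots$ is fixed, then
\[
\log\big|\zeta(\tfrac12+it)\big|\le \re\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{1/2+\lambda/\log x+it}\log n}\frac{\log(x/n)}{\log x}+\frac{1+\lambda}{2}\,\frac{\log t}{\log x}+O\Big(\frac1{\log x}\Big).
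\]
This gives \eqref{Lit} with $C=0.372\ldots$.

\smallskip

Chandee and Soundararajan \cite{CS} lowered the constant to $C=(\log2)/2$ by inserting an extremal minorant of Carneiro and Vaaler \cite{CV} into the Guinand--Weil explicit formula. Carneiro and Milinovich \cite[Theorem 1]{CM} then found an inequality that yields the same constant and has an explicit weight on the primes. Their proof takes the extremal bandlimited minorant of the Poisson kernel from \cite{CCM, CLV}, together with its Fourier transform and its growth in the complex plane. It then checks the hypotheses of the Guinand--Weil formula and estimates the resulting terms. Chirre and Molero \cite{ChM} have recently applied the same method on the line $\re s=1$.

\smallskip

In this note we show that the inequality of Carneiro and Milinovich needs none of these tools. It follows directly from the Euler product, the Hadamard product, the functional equation and Stirling's formula. The weight that appears in it is
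\begin{equation}\label{defF}
F(u):=\int_0^\infty\frac{\sinh(2uy)}{\cosh^2 y}\dd y\qquad(0\le u<1),
\end{equation}
and we prove it in the following form.

\begin{theorem}\label{main}
Assume RH. Then, uniformly for $t\ge10$ and $x\ge2$,
\begin{equation}\label{main_ineq}
\log\big|\zeta(\tfrac12+it)\big|\le \re\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{1/2+it}\log x}\,F\!\left(\frac{\log(x/n)}{\log x}\right)+\log2\cdot\frac{\log(t/2\pi)}{\log x}+O\!\left(\frac{\sqrt x+t}{t^2\log x}\right).
\end{equation}
\end{theorem}

\noindent{\sc Remarks.}

(i) The statement in \cite[Theorem 1]{CM} has the same range and the same sum. It has $\log t$ in place of $\log(t/2\pi)$, and the larger error term $O(\sqrt x\,(\log x)/t+1)$. It is therefore contained in Theorem \ref{main}.

\smallskip

(ii) The ingredients of the proof have the following history. Lemma \ref{EF} below is a form of Montgomery's explicit formula \cite{Mont}, which he derived from a formula of Landau. We prove it from scratch by comparing Mellin transforms, a standard device (compare, for instance, \cite{Suzuki}). Goldston \cite{Goldston} integrated Montgomery's formula along a horizontal ray to represent the argument of $\zeta(\frac12+it)$. Lugar, Milinovich and Quesada-Herrera \cite[\S2]{LMQ} did the same for $\log|\zeta(\frac12+it)|$. Their formula is the closest relative of our argument, but it has a different weight and contains a sum over zeros with terms of both signs.

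\smallskip

(iii) The idea of dominating an oscillating sum over zeros by the positive sum in Hadamard's formula goes back to Selberg \cite{Selberg} and is central to \cite{Sound}. At the edge of the critical strip, which is the case $\beta=\frac12$ of Lemma \ref{logder}, it was used with the same kernel as here by Ihara \cite{Ihara} and by Lamzouri, Li and Soundararajan \cite[Lemma 2.4]{LLS}, for other zeta and $L$-functions. Our contribution is to observe that this comparison, made at every distance $\beta>0$ from the critical line, recovers exactly what the extremal functions give.

\smallskip

For completeness, we also recall how Theorem \ref{main} leads to lower-order terms in \eqref{Lit}. The next result and its deduction are due to Carneiro and Milinovich \cite[Theorem 2]{CM}.

\begin{theorem}\label{lower}
Assume RH. There are effectively computable constants $C_k$, beginning with
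\[
C_1=\tfrac12\log2,\qquad C_2=\tfrac12\log2+\log^22,\qquad C_3=2\log^22+2\log^32,
\]
such that, for $t\ge10$ and every positive integer $K$,
\[
\log\big|\zeta(\tfrac12+it)\big|\le\sum_{k=1}^KC_k\,\frac{\log t}{(\log\log t)^k}+O_K\!\left(\frac{\log t}{(\log\log t)^{K+1}}\right).
\]
\end{theorem}

\section{Preliminary lemmas}

Throughout, we assume RH, take $t\ge10$, and put $s=\frac12+it$. Implied constants are absolute unless a subscript indicates otherwise. We work with the function
\[
f(w):=-\frac{\zeta'}{\zeta}(s+w),
\]
which equals $\sum_{n\ge2}\Lambda(n)n^{-s-w}$ for $\re w>\frac12$. Hadamard's factorization \cite[Chapter 12]{Dav} gives
\begin{equation}\label{Had}
\frac{\zeta'}{\zeta}(z)=b-\frac1{z-1}+\sum_{\rho}\Big(\frac1{z-\rho}+\frac1\rho\Big),\qquad \sum_\rho\frac1{|\rho|^2}<\infty,
\end{equation}
where $b$ is a constant and $\rho$ runs with multiplicity over all zeros of $\zeta$, the trivial ones included.

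Let $a$ run over the distinct zeros and the pole of $w\mapsto\zeta(s+w)$. Let $m_a$ be the multiplicity of a zero, and put $m_a=-1$ at the pole. These points are
\[
a=i(\gamma-t),\qquad a=-2k-\tfrac12-it\quad(k=1,2,\ldots),\qquad a=\tfrac12-it,
\]
coming from the non-trivial zeros $\frac12+i\gamma$, the trivial zeros, and the pole. In particular $\re a\le\frac12$, and no $a$ is a non-zero real number. Subtracting \eqref{Had} at $z=s+w$ from \eqref{Had} at $z=s+v$, we get
\begin{equation}\label{diff}
\frac{f(w)-f(v)}{w-v}=\sum_a\frac{m_a}{(w-a)(v-a)}
\end{equation}
whenever $w\ne v$ and neither point is a pole of $f$.

\subsection{Explicit formula}
For $\beta>0$ and $x\ge1$, define
\[
D_\beta(x):=\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{s}}\left\{\Big(\frac xn\Big)^{\beta}-\Big(\frac xn\Big)^{-\beta}\right\}.
\]

\begin{lemma}[Montgomery's explicit formula]\label{EF}
For $\beta>0$ and $x\ge1$,
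\begin{equation}\label{EF_eq}
D_\beta(x)-x^\beta f(\beta)+x^{-\beta}f(-\beta)=\sum_a m_a\,\frac{2\beta\,x^a}{\beta^2-a^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\re w=\beta+1$. Taking the difference of the cases $v=\beta$ and $v=-\beta$ of \eqref{diff} gives
\begin{equation}\label{Mellin}
f(w)\Big(\frac1{w-\beta}-\frac1{w+\beta}\Big)-\frac{f(\beta)}{w-\beta}+\frac{f(-\beta)}{w+\beta}=\sum_a m_a\,\frac{2\beta}{\beta^2-a^2}\cdot\frac1{w-a}.
\end{equation}
Since
\[
\int_n^\infty\Big(\frac xn\Big)^{\alpha}x^{-w-1}\dd x=\frac{n^{-w}}{w-\alpha}\qquad(n\ge1,\ \re\alpha<\re w),
\]
the transform $\phi\mapsto\int_1^\infty\phi(x)x^{-w-1}\dd x$ takes each side of \eqref{EF_eq} to the corresponding side of \eqref{Mellin}. The sums and integrals converge absolutely, and so may be interchanged, because $\re a\le\frac12$ and the series $\sum_n\Lambda(n)n^{-3/2}$ and $\sum_a|m_a|/|\beta^2-a^2|$ converge.

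Both sides of \eqref{EF_eq} are continuous on $[1,\infty)$: the $n$th term of $D_\beta(x)$ vanishes at $x=n$, and the series on the right converges locally uniformly. Their Mellin transforms agree on a vertical line, so they are equal by the uniqueness theorem for the Mellin (that is, Fourier) transform.
\end{proof}

\subsection{An estimate to the right of the critical line}
The next lemma is the upper bound in \cite[Lemma 5]{CM}, extended from $0<\beta\le1$ to all $\beta>0$ and with a different error term.

\begin{lemma}\label{logder}
Uniformly for $\beta>0$ and $x\ge2$,
\begin{equation}\label{logder_eq}
\re f(\beta)\le\frac{\re D_\beta(x)}{x^\beta+2+x^{-\beta}}+\frac{\log(t/2\pi)}{x^\beta+1}+O\!\left(\frac{1+\beta}{x^\beta}\cdot\frac{\sqrt x+t}{t^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Add \eqref{EF_eq} at $x$ to \eqref{EF_eq} at $1$. As $D_\beta(1)=0$, the result is
\begin{equation}\label{key}
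(1+x^\beta)f(\beta)-(1+x^{-\beta})f(-\beta)=D_\beta(x)-\sum_a m_a\,\frac{2\beta\,(1+x^a)}{\beta^2-a^2}.
\end{equation}
For a non-trivial zero we have $m_a>0$ and
\begin{equation}\label{pos}
\re\frac{2\beta\,(1+x^a)}{\beta^2-a^2}=\frac{2\beta\,\big(1+\cos((\gamma-t)\log x)\big)}{\beta^2+(\gamma-t)^2}\ge0,
\end{equation}
so these terms may be dropped. Every other $a$ has imaginary part $-t$. Hence the pole contributes $O(\beta\sqrt x/t^2)$. Since $2/|\beta^2-a^2|\le|a-\beta|^{-2}+|a+\beta|^{-2}$, the trivial zeros contribute at most
\[
4\beta\,\sup_{y\in\R}\,\sum_{k\in\Z}\frac1{(2k+y)^2+t^2}\ll\frac\beta t
\]
in absolute value. Thus
\begin{equation}\label{two_points}
(1+x^\beta)\,\re f(\beta)-(1+x^{-\beta})\,\re f(-\beta)\le\re D_\beta(x)+O\!\left(\beta\,\frac{\sqrt x+t}{t^2}\right).
\end{equation}

It remains to eliminate $f(-\beta)$. The functional equation $\zeta(1-z)=2(2\pi)^{-z}\cos(\pi z/2)\Gamma(z)\zeta(z)$ gives
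\[
-\frac{\zeta'}{\zeta}(z)-\frac{\zeta'}{\zeta}(1-z)=\frac{\Gamma'}{\Gamma}(z)-\log2\pi-\frac\pi2\tan\frac{\pi z}2.
\]
At $z=s+\beta$ the left-hand side is $f(\beta)+\overline{f(-\beta)}$. On the right, $\tan(\pi z/2)=i+O(e^{-\pi t})$, and Stirling's formula gives $(\Gamma'/\Gamma)(z)=\log z+O(1/|z|)$, where $t\le|z|\le t+1+\beta$. Therefore
\[
\re f(-\beta)=\log\frac t{2\pi}-\re f(\beta)+O\Big(\frac{1+\beta}t\Big).
\]
Substituting this in \eqref{two_points} and dividing by $x^\beta+2+x^{-\beta}=(1+x^\beta)(1+x^{-\beta})$, we obtain \eqref{logder_eq}.
\end{proof}

\noindent{\sc Remark.} The quantity \eqref{pos}, divided by $x^\beta+2+x^{-\beta}$, is the gap between the Poisson kernel $\beta/(\beta^2+(\gamma-t)^2)$ and its extremal minorant of exponential type $\log x$; see \cite[Lemma 9]{CCM}. This fact plays no role in the proof, but it explains why the two methods lead to the same weight.

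\section{Proof of Theorem \ref{main}}

If $\zeta(s)=0$, the left-hand side of \eqref{main_ineq} is $-\infty$. Otherwise, since $\zeta(s+\beta)\to1$ as $\beta\to\infty$,
\[
\log|\zeta(s)|=\int_0^\infty\re f(\beta)\dd\beta,
\]
and we integrate the three terms on the right of \eqref{logder_eq}. For $2\le n\le x$, the substitution $y=\frac12\beta\log x$ and the definition \eqref{defF} give
\[
\int_0^\infty\frac{(x/n)^\beta-(x/n)^{-\beta}}{x^\beta+2+x^{-\beta}}\dd\beta=\int_0^\infty\frac{\sinh(\beta\log(x/n))}{2\cosh^2(\frac12\beta\log x)}\dd\beta=\frac1{\log x}\,F\!\left(\frac{\log(x/n)}{\log x}\right).
\]
For the other two terms we have
\[
\int_0^\infty\frac{\mathrm{d}\beta}{x^\beta+1}=\frac{\log2}{\log x}\qquad\text{and}\qquad\int_0^\infty\frac{1+\beta}{x^\beta}\dd\beta=\frac1{\log x}+\frac1{\log^2x}\ll\frac1{\log x}.
\]
This proves \eqref{main_ineq}. \qed

\section{Proof of Theorem \ref{lower}}

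We follow \cite[\S4]{CM}, and may suppose that $t$ is large in terms of $K$. Put $\ell=\log\log t$ and $\sqrt x=e^{\ell-c}$, where $0\le c\le2$.

By \eqref{defF}, $F$ extends to an odd analytic function on the unit disc, with $F'(0)=2\log2$ and $0\le F(u)\le1/(1-u)$ for $0\le u<1$. The last bound shows that the terms with $n\le\sqrt x$ contribute $O(x^{1/4})$ to \eqref{main_ineq}. To the other terms we apply the triangle inequality and partial summation, using the consequence $\sum_{n\le y}\Lambda(n)=y+O(\sqrt y\log^2y)$ of RH \cite[Chapter 18]{Dav}. The whole sum is then at most
\[
\frac1{\log x}\int_{\sqrt x}^xF\!\left(\frac{\log(x/y)}{\log x}\right)\frac{\mathrm{d}y}{\sqrt y}+O(x^{1/4})=\sqrt x\int_0^{1/2}F(u)\,e^{-(\ell-c)u}\dd u+O(x^{1/4}).
\]
Expanding $F$ by Taylor's theorem, we deduce from Theorem \ref{main} that, uniformly in $c$,
\begin{equation}\label{final}
\frac{\log|\zeta(\frac12+it)|}{\log t}\le\frac{\log2}{2(\ell-c)}+e^{-c}\sum_{k=1}^K\frac{F^{(k)}(0)}{(\ell-c)^{k+1}}+O_K\big(\ell^{-K-2}\big).
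\end{equation}
The theorem follows on taking $c=2\log2$ and expanding in powers of $1/\ell$. \qed

\smallskip

\noindent{\sc Remark.} The bound \eqref{final} is the one optimized in \cite[\S4.3]{CM}, by an argument of Zagier. There $c$ is taken to be a series in $1/\ell$ with constant term $2\log2$. That choice leaves $C_1$, $C_2$ and $C_3$ unchanged and gives the values of $C_k$ for $k\ge4$ recorded in \cite{CM}.

\end{document}
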